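\documentclass[a4paper,12pt,oneside,reqno]{amsart}
\usepackage{amssymb,cite,hyperref}
\numberwithin{equation}{section}
\allowdisplaybreaks
\newcommand{\RR}{\mathbb{R}}
\newcommand{\NN}{\mathbb{N}}
\newcommand{\UU}{\mathbb{U}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\fl}{\mathfrak{l}}
\newcommand{\bb}{\mathbf{b}}
\newcommand{\by}{\mathbf{y}}
\newcommand{\bz}{\mathbf{z}}
\newcommand{\eps}{\varepsilon}
\newcommand{\rmi}{\mathrm{i}}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\loc}{\mathrm{loc}}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\vspan}{span}
\newtheorem{theorem}{Theorem}[section]
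\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\begin{document}
\title{Robin eigenvalues in polygons with arbitrary angles}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The strongly attractive Robin Laplacian in a planar domain with corners has
finitely many corner-induced eigenvalues. An effective operator for the subsequent
eigenvalues was known under a non-resonance condition, which by a recent theorem of
Pankrashkin fails exactly for the opening angles $\frac{\pi}{2m+1}$, $m\in\NN$.
We sharpen that theorem to an exponentially accurate formula for the eigenvalues of
truncated sectors. We then obtain an effective operator for every curvilinear
polygon, with no assumption on the angles or on the curvature and with at least the
accuracy known for smooth domains. Each resonant corner produces a
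$\delta$-coupling of explicit strength. For straight sides, an explicit secular
equation determines all side-induced eigenvalues up to any fixed negative multiple
of the squared Robin parameter, with exponentially small errors and with the exact
numbering.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

For a bounded Lipschitz domain $\Omega\subset\RR^2$ and $\alpha>0$ let
$R^\Omega_\alpha$ be the Robin Laplacian generated by the form
\[
H^1(\Omega)\ni u\mapsto\int_\Omega|\nabla u|^2\dd x-\alpha\int_{\partial\Omega}u^2\dd s .
\]
We study its eigenvalues $E_1\le E_2\le\dots$ as $\alpha\to\infty$. If
$\partial\Omega$ is of class $C^3$ and has curvature $H$ (non-negative for convex
domains), then by \cite{pp}, for each fixed $n$,
\begin{equation}\label{smooth}
E_n(R^\Omega_\alpha)=-\alpha^2+E_n(-\partial_s^2-\alpha H)+O(1).
\end{equation}

We are concerned with \emph{curvilinear polygons}. This means that
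$\partial\Omega$ is a closed curve made of $M\ge1$ sides $\Gamma_j$ of lengths
$\ell_j$, each of class $C^3$ up to its endpoints, which meet at vertices $A_j$
with interior angles $2\theta_j\in(0,2\pi)$. The value $\theta_j=\frac\pi2$ is
allowed. The model for a vertex is the Laplacian $T_\theta$ in the sector
$\cS_\theta=\{|\arg(x_1+\rmi x_2)|<\theta\}$ with the condition $\partial_\nu u=u$.
It has a finite number $\kappa(\theta)$ of eigenvalues below its essential spectrum
$[-1,\infty)$, see \cite{khp}. By \cite{ursell,kmz}, as explained in
\cite[Sec.~2.1]{pank}, the function $\kappa$ jumps exactly at the \emph{critical}
half-angles
\[
\theta=\frac{\pi}{2(2m+1)},\qquad m=0,1,2,\dots
\]
A vertex is called critical if its half-angle is critical. The first
$K:=\sum_j\kappa(\theta_j)$ eigenvalues of $R^\Omega_\alpha$ are governed by the
operators $T_{\theta_j}$, see \cite{khalile}, and our subject is the
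\emph{side-induced} eigenvalues $E_{K+n}(R^\Omega_\alpha)$.

For $\theta<\frac\pi2$ let $\cS^r_\theta$ be the quadrangle cut from $\cS_\theta$
by the normals to the two boundary rays at distance $r$ from the vertex. Let
$\widetilde N^r_\theta$ be the Laplacian in $\cS^r_\theta$ with $\partial_\nu u=u$
on the rays and the Neumann condition on the two cuts. Khalile, Ourmi\`eres-Bonafos
and Pankrashkin \cite{kobp} call $\theta$ \emph{non-resonant} if
$E_{\kappa(\theta)+1}(\widetilde N^r_\theta)\ge-1+Cr^{-2}$ for some $C>0$ and all
large $r$. Assuming that all convex corners are non-resonant, they obtained an
effective operator with Dirichlet conditions at the vertices in two situations.
If every side has constant curvature, their remainder is
$O(\log\alpha/\sqrt\alpha)$. If the maximal curvature is not attained at a vertex,
it is $O(1)$. The non-resonant angles were recently identified by Pankrashkin:

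\begin{theorem}[{\cite[Thm.~1.4]{pank}}]\label{thm-old}
For $\theta\in(0,\frac\pi2)$ the following are equivalent:
{\rm(A)} $\theta$ is non-resonant;
{\rm(B)} the problem $\Delta u=u$ in $\cS_\theta$, $\partial_\nu u=u$ on
$\partial\cS_\theta$, has no bounded solution $u\not\equiv0$;
{\rm(C)} $\theta$ is not critical.
\end{theorem}

This leaves open the effect of critical corners, apart from the explicitly solvable
equilateral triangle \cite[Sec.~6.1]{kobp}, and also the case of general curvature.
We settle both questions, beginning with a quantitative form of
Theorem~\ref{thm-old}.

For $\theta\in(0,\pi)$, $k\in[0,1)$ and $\tau:=\operatorname{artanh}k$ define the
phases
\begin{align*}
\delta_-(k)&:=\int_0^\infty\frac{\sinh\big((\frac\pi2-\theta)x\big)\sin(2\tau x)}
{2x\cosh\frac{\pi x}{2}\,\sinh\theta x}\dd x,\\
\delta_+(k)&:=\delta_-(k)-
\begin{cases}
\arctan\big(\tan\frac{\pi^2}{4\theta}\,\tanh\frac{\pi\tau}{2\theta}\big),
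&\theta\text{ not critical},\\
\frac\pi2,&\theta\text{ critical}.
\end{cases}
\end{align*}
Note that $\theta$ is critical if and only if $\cos\frac{\pi^2}{4\theta}=0$.
We also put
\[
a_-(\theta):=\int_0^\infty\frac{\sinh\big((\frac\pi2-\theta)x\big)\dd x}
{\cosh\frac{\pi x}{2}\,\sinh\theta x},\qquad
a_+(\theta):=a_-(\theta)-\frac{\pi}{2\theta}\tan\frac{\pi^2}{4\theta},
\]
the second for non-critical $\theta$ only. Thus $a_\pm=\delta_\pm'(0)$.

\begin{theorem}\label{thm-trunc}
Let $\theta\in(0,\frac\pi2)$ and $k_*\in(0,1)$. For large $r$, list as
$k_1\le k_2\le\dots$ the solutions $k\in[0,k_*]$ of all the equations
\[
kr-\delta_\pm(k)=\big(m-\tfrac12\big)\pi,\qquad m=1,2,\dots
\]
There is $c>0$ such that for all large $r$ and every $k_n$ in the list
\[
\big|E_{\kappa(\theta)+n}(\widetilde N^r_\theta)+1-k_n^2\big|\le e^{-cr}.
\]
In particular,
\[
E_{\kappa(\theta)+1}(\widetilde N^r_\theta)+1=
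\begin{cases}
\dfrac{\pi^2}{4\big(r-\min\{a_+,a_-\}\big)^2}+O(r^{-5}),&\theta\text{ not critical},\\[3mm]
O(e^{-cr}),&\theta\text{ critical}.
\end{cases}
\]
\end{theorem}

Together with Proposition~\ref{prop-waves} at $k=0$, this contains
Theorem~\ref{thm-old}, which is not used in our proofs.

We now define the effective operator. Let $H_*$ be the maximum of $H$ over the
closed sides, and let $H_j^\pm$ be the two one-sided values of $H$ at $A_j$. For a
critical vertex with $\theta_j=\theta=\frac{\pi}{2(2m+1)}$ set
\begin{equation}\label{beta}
\beta_j:=-2a_-(\theta)H_*-\frac{H_j^++H_j^-}{2}\,I(\theta),\qquad
I(\theta):=\sum_{i,l=1}^m\frac{4}{\sin2i\theta+\sin2l\theta},
\end{equation}
and set $\beta_j:=0$ at the other vertices. Let $L_\alpha$ be the operator in
$L^2(\partial\Omega)$ generated by the form
\[
\int_{\partial\Omega}\big(f'^2+\alpha(H_*-H)f^2\big)\dd s+\sum_j\beta_jf(A_j)^2
\]
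on the functions $f\in H^1(\partial\Omega)$ that vanish at all non-critical
vertices. Our main result reads as follows.

\begin{theorem}\label{thm-main}
Let $\Omega$ be any curvilinear polygon, fix $n\in\NN$, and let
$\mu_n:=E_n(L_\alpha)$. Then $\mu_n=O(\alpha^{2/3})$ and
\begin{equation}\label{main}
E_{K+n}(R^\Omega_\alpha)=-\alpha^2-H_*\alpha-\frac{H_*^2}{2}+\mu_n
+O\Big(\frac{(1+|\mu_n|)^{3/2}}{\alpha}\Big).
\end{equation}
In particular, the remainder is always $O(1)$.
\end{theorem}

So \eqref{smooth} holds for all curvilinear polygons once the index is shifted by
$K$ and the above vertex conditions are imposed. If $H=H_*$ on some arc, for example
if all sides are segments or circular arcs, then $\mu_n=O(1)$ and the remainder is
$O(1/\alpha)$. The terms $\beta_j$ cannot be dropped. For the lens bounded by two
arcs of unit circles meeting at the angle $\frac\pi3$ one has
$a_-=I=4/\sqrt3$, hence $\beta_j=-4\sqrt3$, and $\mu_1$ is a negative constant
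rather than zero.

For straight sides much more can be said. Index the coordinates of $\mathbb C^{2M}$
by the ends of the sides. Let $S(k)$ be the unitary matrix which, on the two ends
meeting at $A_j$, has the eigenvectors $(1,\pm1)$ with the eigenvalues
$-e^{-2\rmi\delta_\pm(k)}$, computed for $\theta=\theta_j$. Let $\Pi(k)$ exchange
the two ends of each $\Gamma_j$ and multiply them by $e^{\rmi k\alpha\ell_j}$.
Put $\UU(k):=\Pi(k)S(k)$.

\begin{theorem}\label{thm-poly}
Let $\Omega$ be a polygon with straight sides and $k_*\in(0,1)$. For large $\alpha$,
list as $k_1\le k_2\le\dots$ the zeros of $\det(1-\UU(k))$ in $(0,k_*]$, each
repeated $\dim\ker(1-\UU(k))$ times, and preceded by one entry $0$ if all vertices
are critical. There is $c>0$ such that for all large $\alpha$ and every $k_n$ in the
list
\[
\big|E_{K+n}(R^\Omega_\alpha)+\alpha^2(1-k_n^2)\big|\le e^{-c\alpha}.
\]
\end{theorem}

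\begin{remark}
The list has a number of entries of order $\alpha$. The block of $S(k)$ at a
critical vertex has zero diagonal, so critical corners are reflectionless for
every $k$. For a square of side $\ell$ one has $\delta_\pm=\arctan k$, and
\[
E_{K+1}(R^\Omega_\alpha)=-\alpha^2+\frac{\pi^2}{\ell^2}
+\frac{4\pi^2}{\ell^3\alpha}+O(\alpha^{-2}),
\]
so the remainder $O(1/\alpha)$ above is optimal. We make no claim of uniformity in
the angles, or as $k_*\to1$.
\end{remark}

Several ingredients are known. The generalized eigenfunctions in a sector are the
oblique waves on a sloping beach, see \cite{peters,roseau,ehren}. We construct them
by the Sommerfeld--Malyuzhinets method \cite{mal}, as was done for the
Robin--Neumann sector in \cite{lf}; functional equations also underlie the
completeness result of \cite{kmz}. The derivation is included because we need all
angles, both parities and uniformity at $k=0$. For the half-angles
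$\frac{\pi}{2q}$, such waves were used in \cite{mss} to build exponentially accurate
sloshing quasimodes, whose completeness was conjectured there. The principle that
threshold resonances select the vertex conditions, and that scattering matrices
determine the eigenvalues, comes from thin waveguides \cite{grieser,mv}. It was
applied to Steklov eigenvalues of polygons in \cite{lpps,gmw}, where the spectral
parameter in the interior equation stays bounded. That corresponds to the limit
$k\to1$, which is complementary to our range.

Section~\ref{sec2} describes the solutions in a sector.
Theorem~\ref{thm-main} is proved in Section~\ref{sec3} by comparing quadratic
forms, with test functions built from the threshold resonances. The key step is a
coercivity estimate, which replaces the non-resonance condition.
Theorems~\ref{thm-trunc} and~\ref{thm-poly} are proved together in
Section~\ref{sec4}.

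\section{Preparations}\label{sec2}

\subsection{Robin Laplacians in infinite sectors}

Let $\theta\in(0,\pi)$ and let $(\rho,\phi)$ be polar coordinates in $\cS_\theta$.
In each half of the sector we also use
\[
s=\rho\cos(\theta-|\phi|),\qquad t=\rho\sin(\theta-|\phi|).
\]
Call $v$ \emph{localized} if $e^{c\rho}v\in H^1(\cS_\theta)$ for some $c>0$. Here
and below $c$ and $C$ denote positive constants which may change from line to line.
We use the following facts from \cite{khp}: the spectrum of $T_\theta$ below $-1$
consists of $\kappa(\theta)<\infty$ eigenvalues, and their eigenfunctions are
localized.

Fix a smooth $\chi:\RR\to[0,1]$ equal to $1$ on $(-\infty,\frac12]$ and to $0$ on
$[1,\infty)$, and a small $\eps\in(0,\tan\frac\theta8)$. For $d,t>0$ let
\[
P(d,t):=n_0(d)\,\chi\Big(\frac{t}{\eps d}\Big)\sqrt2\,e^{-t}.
\]
Here $n_0\ge0$ is smooth, vanishes for $d\le\frac12$, and is chosen so that
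$\int_0^\infty P^2\dd t=1$ for $d\ge1$. Then $P(d,0)\ge\sqrt2$ for $d\ge1$,
$P_t+P=0$ at $t=0$, and
\begin{equation}\label{profile}
|P-\sqrt2e^{-t}|+|P_d|+|P_{dd}|+|P_t+P|+|P_{tt}-P|\le Ce^{-c(d+t)}.
\end{equation}
In the sector we put $p:=P(s,t)$ on the two wedges $\cT:=\{0<t<\eps s\}$ and $p:=0$
elsewhere. For a function $f$ on the boundary, $fp$ stands for $f(s)p(s,t)$.

\subsection{Surface waves}

For $k\in[0,1)$ consider the weak solutions, $H^1$ on bounded sets, of
\begin{equation}\label{bvp}
-\Delta u=(k^2-1)u\ \text{ in }\cS_\theta,\qquad
\partial_\nu u=u\ \text{ on }\partial\cS_\theta.
\end{equation}
Call $u$ \emph{tempered} if $(1+\rho)^{-N}u\in L^2$ for some $N$.

\begin{proposition}\label{prop-waves}
The tempered solutions of \eqref{bvp} are spanned by a function $u_+$ that is even
in $\phi$ and a function $u_-$ that is odd in $\phi$. The differences
$u_\pm-F_\pm p$ are localized, where $F_\pm$ has the same parity and, on the upper
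ray,
\begin{itemize}
\item $F_\pm=\sin\big(ks-\delta_\pm(k)\big)$ for $k>0$;
\item $F_\pm=s-a_\pm$ for $k=0$, except that $F_+=1$ if $\theta$ is critical.
\end{itemize}
The localization is uniform in $k\in[0,k_*]$ for any $k_*<1$. For critical $\theta$,
the function $u_+$ is continuous in $k$ at $k=0$, locally uniformly in space.
\end{proposition}

In particular, \eqref{bvp} has no non-zero solution in $L^2$. For $k=0$ it has a
non-zero bounded solution if and only if $\theta$ is critical. In that case we
write $\Psi$ for $u_+$ at $k=0$. For non-critical $\theta$ we set $\Psi:=0$.

\begin{proof}
(a) Put $\gamma:=\sqrt{1-k^2}=1/\cosh\tau$ and
\[
G(z):=\frac{1+\gamma\sin z}{1-\gamma\sin z},\qquad
\fm(z):=\exp\int_0^\infty\frac{(\cosh zx-1)\cos\tau x}
{x\cosh\frac{\pi x}2\,\sinh\theta x}\dd x .
\]
The function $\fm$ is holomorphic, even and zero-free in
$|\re z|<\frac\pi2+\theta$. For $|\re z|<\frac\pi2$ one has
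$\int_0^\infty\cosh zx/\cosh\frac{\pi x}2\dd x=1/\cos z$. Hence
$\log\fm(z+\theta)-\log\fm(z-\theta)$ and $\log G(z)$ have the same derivative
$1/\cos(z+\rmi\tau)+1/\cos(z-\rmi\tau)$, and both vanish at $0$. Therefore
$\Sigma_-:=\fm$ and $\Sigma_+:=\fm\sin\frac{\pi z}{2\theta}$ satisfy
\begin{equation}\label{fe}
\Sigma(\theta+z)=G(z)\Sigma(\theta-z).
\end{equation}
By \eqref{fe} and parity they extend meromorphically, with all poles on the lines
$\im z=\pm\tau$. The only possible poles with $|\re z|<\frac\pi2+2\theta$ are
$\pm(\frac\pi2+\theta)\pm\rmi\tau$. Next,
\[
(\log\fm)'(z)=\frac12\,\mathrm{p.v.}\!\int_\RR
\frac{e^{zx}\cos\tau x}{\cosh\frac{\pi x}2\,\sinh\theta x}\dd x .
\]
Moving the path to $\im x=\frac12$ gives
$(\log\fm)'=\frac{\rmi\pi}{2\theta}+O(e^{-\im z/2})$, so that
\begin{equation}\label{masym}
\fm(z)=C_0\,e^{\rmi\pi z/(2\theta)}\big(1+O(e^{-\im z/2})\big),\qquad
\im z\to+\infty,\quad C_0\ne0 .
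\end{equation}
Since $G=-1+O(e^{-|\im z|})$, this extends to any vertical strip. Thus at each end
of such a strip $\Sigma_\pm=\mathrm{const}+O(e^{-|\im z|/2})$.

(b) Let $\mathcal C$ be the positively oriented boundary of
$\{|\re z|<\pi,\ |\im z|>\tau+1\}$, and for $\Sigma=\Sigma_\pm$ put
\[
u(\rho,\phi):=\frac1{2\pi\rmi}\int_{\mathcal C}e^{\gamma\rho\cos z}\,\Sigma(z+\phi)\dd z .
\]
Locally in $\phi$ this is a superposition of the functions
$e^{\gamma\rho\cos(z-\phi)}$, so $\Delta u=\gamma^2u$. Even integrands integrate to
zero over $\mathcal C$, so $u$ is even for $\Sigma_+$ and odd for $\Sigma_-$.
Integration by parts shows that $\rho^{-1}\partial_\phi$ multiplies the integrand by
$\gamma\sin z$. By \eqref{fe} the function $(\gamma\sin z-1)\Sigma(\theta+z)$ is
even, and this gives the Robin condition. The constant parts of $\Sigma$ contribute
a multiple of the Bessel function $I_0(\gamma\rho)$. The rest is bounded and has
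gradient $O(\rho^{-1/2})$ near the vertex. Hence $u$ is a weak solution.

(c) Let $\phi\ge0$. Deform $\mathcal C$ to the lines
$\re z=\pm(\frac\pi2+\eta)$, where $\eta=\frac\theta4$ if
$\theta-\phi\le\frac\theta8$ and $\eta=\frac\theta{16}$ otherwise. The lines stay
away from the poles, so their contribution and its gradient are $O(e^{-c\rho})$ for
$\rho\ge1$, uniformly in $k\le k_*$. Only in the first case are poles crossed,
namely $z=\frac\pi2+\theta-\phi\pm\rmi\tau$. For $k>0$ the residues of $G$ at
$\frac\pi2\pm\rmi\tau$ are $\pm2/(\rmi k)$. By \eqref{fe}, the poles contribute
\[
\frac4k\im\big(\overline{Z_\pm}\,e^{\rmi ks}\big)e^{-t},\qquad
Z_\pm:=\Sigma_\pm\big(\theta-\tfrac\pi2-\rmi\tau\big).
\]
The definition of $\fm$ gives
\[
Z_-=|Z_-|e^{\rmi\delta_-},\qquad
Z_+=Z_-\cos\Big(\frac{\pi^2}{4\theta}+\frac{\rmi\pi\tau}{2\theta}\Big),
\]
so $\arg Z_+=\delta_+$ modulo $\pi$. As $k/|Z_\pm|$ is bounded, normalization yields
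the claim for $k>0$. The contour integrals are continuous in $\tau$. Hence for $k=0$
the poles contribute $4|Z_-|e^{-t}$ times
\[
s-a_-\quad\text{and}\quad
(s-a_-)\cos\frac{\pi^2}{4\theta}+\frac\pi{2\theta}\sin\frac{\pi^2}{4\theta}
\]
for $\Sigma_-$ and $\Sigma_+$ respectively. This gives the claim for $k=0$. For
critical $\theta$ the ratio $k/|Z_+|$ has a non-zero limit at $k=0$, which gives the
asserted continuity.

(d) Let $u$ be an even or odd tempered solution. By elliptic estimates, $u$ and
$\nabla u$ grow at most polynomially. At the vertex $u$ is H\"older continuous
\cite[Thm.~3.14]{nittka}, so rescaled elliptic estimates for $u-u(0)$ give
$\nabla u=O(\rho^{c-1})$ there. For $|\phi|\le\theta$ and $|\re z-\phi|<\frac\pi2$
put
\[
\Sigma(z):=\int_0^\infty\big(\rho^{-1}\partial_\phi u+\gamma\sin(z-\phi)\,u\big)
e^{-\gamma\rho\cos(z-\phi)}\dd\rho .
\]
This is the flux through a ray of the divergence-free field $E\nabla u-u\nabla E$,
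where $E=e^{-\gamma\rho\cos(z-\phi)}$. So it does not depend on $\phi$, and $\Sigma$
is holomorphic in $|\re z|<\frac\pi2+\theta$. The choice $\phi=\re z$ shows that
$\Sigma$ is bounded in $|\re z|\le\theta$. The choice $\phi=0$ shows that its parity
is opposite to that of $u$. The choice $\phi=\theta$ gives
\begin{equation}\label{laplace}
\Sigma(\theta+z)=(1+\gamma\sin z)\int_0^\infty u(\rho,\theta)e^{-\gamma\rho\cos z}\dd\rho,
\end{equation}
which implies \eqref{fe}. Thus $\Sigma/\fm$ is symmetric about $\theta$ and is odd or
even. It therefore extends to an entire $4\theta$-periodic function, which is
$O(e^{\pi|\im z|/(2\theta)})$ by \eqref{masym}. Its Fourier series shows that it is
a multiple of $\sin\frac{\pi z}{2\theta}$ if it is odd, and a constant if it is
even. Finally, if $\Sigma=0$, then $u$ has zero Cauchy data by \eqref{laplace}, so
$u=0$. Hence there is at most one solution of each parity, up to a factor.
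\end{proof}

\subsection{Two integrals of the threshold resonance}

For $\theta=\frac\pi2$ we understand $\cS^R_\theta$ as the half-strip $\{s<R\}$.

\begin{lemma}\label{lem-int}
For $\theta=\frac{\pi}{2(2m+1)}$ one has
\[
\lim_{R\to\infty}\Big(\int_{\cS^R_\theta}\Psi^2\dd x-2R\Big)=-2a_-(\theta),\qquad
\int_0^\infty s^2\Psi_s(s,0)^2\dd s=I(\theta).
\]
\end{lemma}

\begin{proof}
For $k>0$ we have $F_+=\cos(ks-\delta_-)$. Green's formula gives
$k^2\int_{\cS^R_\theta}u_+\Psi=2k\sin(kR-\delta_-)+o(1)$ as $R\to\infty$. Hence
\[
\lim_{R\to\infty}\Big(\int_{\cS^R_\theta}u_+\Psi\dd x-2\int_0^RF_+\dd s\Big)
=-\frac{2\sin\delta_-(k)}{k}.
\]
The convergence is uniform for small $k$ by Proposition~\ref{prop-waves}, and
$k\to0$ gives the first identity.

The function $\Sigma_0(z):=\prod_{l=-m}^m\tan(\frac z2-l\theta)$ is odd, holomorphic
in $|\re z|<\frac\pi2+\theta$ and bounded in $|\re z|\le\theta$. For
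$z=\frac\pi2-2y$ one has $\Sigma_0(\theta+z)=\prod_{l=0}^{2m}\cot(l\theta+y)$.
Pairing $l$ with $2m+1-l$ gives
\[
\Sigma_0(\theta+z)=\frac{1+\sin z}{\cos z}B(\cos z),\qquad
B(\xi):=\prod_{l=1}^m\frac{\xi_l-\xi}{\xi_l+\xi},\quad \xi_l:=\sin2l\theta .
\]
So $\Sigma_0$ satisfies \eqref{fe} with $k=0$, and by part (d) above it is
proportional to the function $\Sigma$ associated with $\Psi$. By \eqref{laplace} and
$\Psi(s,0)\to\sqrt2$, the Laplace transform of $\Psi(\cdot,0)$ is
$\sqrt2B(\xi)/\xi$. That of $s\Psi_s(s,0)$ is then $-\sqrt2B'(\xi)$, and
Plancherel's theorem yields
\[
\int_0^\infty s^2\Psi_s(s,0)^2\dd s
=\frac1\pi\int_\RR\Big(\sum_{l=1}^m\frac{2\xi_l}{\xi_l^2+y^2}\Big)^2\dd y
=I(\theta).\qedhere
\]
\end{proof}

\section{The effective operator}\label{sec3}

We treat two settings at once. In the first, $\Omega$ is a curvilinear polygon and
$\Gamma=\partial\Omega$. In the second, $\Omega=\cS^1_\theta$ and $\Gamma$ consists
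of its two Robin sides, with one vertex, two \emph{free ends}, $H=0$ and $\alpha=r$.
In the second setting $R^\Omega_\alpha$ denotes the rescaled operator
$r^2\widetilde N^r_\theta$, and $L_\alpha$ is defined on $\Gamma$, with the natural
Neumann condition at the free ends.

\begin{theorem}\label{thm-sec3}
The assertions of Theorem~\ref{thm-main} hold in both settings.
\end{theorem}

\subsection{Coordinates and cut-off functions}

Put $h:=1/\alpha$ and dilate $\Omega$ by the factor $\alpha$. We keep the notation
$\Gamma$, $A_j$ for the dilated objects, and the curvature becomes
$\omega(s):=hH(hs)$. The eigenvalues are now $h^2E_n(R^\Omega_\alpha)$, and we work
with the forms
\[
q_\lambda(u,v):=\int_{\alpha\Omega}(\nabla u\cdot\nabla v-\lambda uv)\dd x
-\int_\Gamma uv\dd s,\qquad\sigma:=\lambda+1 .
\]
The same form in a sector, with $\lambda=-1$, is denoted by $q$. For a bilinear form
we abbreviate $q(u,u)$ to $q(u)$. Norms without a subscript are $L^2$-norms.

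Along each side we use the arclength $s$ and the inner normal distance $t$, with
Jacobian $\jmath=1-\omega t$. Near a vertex, extend both sides slightly. Regard their
two tubular coordinate maps as maps on the tangent sector, and interpolate between
them by a function of $\phi$ which is locally constant for $|\phi|\ge\theta_j/2$.
For a small fixed $r_0$ this gives a chart on $\cS_{\theta_j}\cap\{\rho<3r_0/h\}$.
It coincides with the tubular coordinates near both sides and, up to a rigid motion,
has the differential $1+hDX+O(h^2\rho^2)$. The vector field $X$ is homogeneous of
degree two and equals $H_j^\pm(-st,\frac{s^2}2)$ near the two rays. In this chart the
volume part of $q_\lambda$ is
$\int(\mathsf G\nabla u\cdot\nabla v-\lambda\jmath uv)\dd x$, where
\begin{equation}\label{metric}
\begin{aligned}
\jmath&=1+h\dv X+O(h^2\rho^2),\\
\mathsf G&=1+h\big(\dv X-DX-DX^{\mathsf T}\big)+O(h^2\rho^2),
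\end{aligned}
\end{equation}
and the boundary part is unchanged. We take $r_0$ so small that the charts are
disjoint and far from the midpoints of the sides.

Let $d(s):=h^{-1}d_1(hs)$. Here $d_1$ is a fixed function, smooth on each side, which
equals the arclength distance to the nearest vertex when that distance is at most
$3r_0$, is at least $3r_0$ elsewhere, and is constant near free ends. For small
$\eps$ the set $\cT:=\{0<t<\eps d(s)\}$ is embedded in $\alpha\Omega$, is compatible
with the charts, and $|\omega t|\le\frac14$ on it. Put $p:=P(d(s),t)$ on $\cT$,
extend it by zero, and define
\[
\widehat u(s):=\int u(s,t)p(s,t)\dd t,\qquad
W:=\{w\in H^1:\ \widehat w=0\text{ for }d\ge1\}.
\]
Double integrals below are taken over $\cT$ with respect to $\mathrm ds\,\mathrm dt$.
Set
\[
\cB(f,u):=\iint\big(fp_su_s-f'p_su+f(p-p_{tt})u\big).
\]
The same notation is used in a sector, where $d=s$.

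Let $\|u\|_\loc$ be the $H^1$-norm with the weight
$e^{-c_0\operatorname{dist}(x,\{A_j\})}$, and for functions on $\Gamma$ let
$\|f\|_\loc:=\|e^{-c_0d}f\|$. The constant $c_0>0$ is fixed and small compared with
the decay rates in Section~\ref{sec2}. By \eqref{profile},
\[
|\cB(f,u)|\le C\big(\|f\|_\loc+\|f'\|_\loc\big)\|u\|_\loc .
\]

Let $\zeta_j:=\chi(h\rho/(2r_0))$ in the $j$th chart, and let $\Psi_j$ be the
function $\Psi$ for $\theta_j$. Let $\cQ$ be the space of $f\in H^1(\Gamma)$ that
vanish at the non-critical vertices. For $f\in\cQ$ define
\[
Jf:=fp+\sum_jf(A_j)\,\Xi_j,\qquad \Xi_j:=\zeta_j(\Psi_j-p),\qquad
f^\circ:=f-\sum_jf(A_j)\zeta_j .
\]
Only critical vertices contribute to these sums. Near $A_j$ one has
$Jf=f(A_j)\Psi_j+f^\circ p$.

Finally, let $\cV$ be the $K$-dimensional span of the functions $\zeta_j\varphi$,
where $\varphi$ is a discrete eigenfunction of $T_{\theta_j}$. By \eqref{metric},
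\begin{equation}\label{Vneg}
q_\lambda(\varphi)\le-c\|\varphi\|^2\quad\text{for }\varphi\in\cV,
\text{ if }\sigma=O(h).
\end{equation}

\subsection{Two elementary lemmas}

\begin{lemma}\label{lem-id}
{\rm(i)} For straight sides, and also in a sector, for any $\lambda$, any $f$ that
is $H^1$ on each side, and any $u\in H^1$,
\begin{equation}\label{flat}
q_\lambda(fp,u)=\int_\Gamma(f'\widehat u\,'-\sigma f\widehat u)\dd s+\cB(f,u).
\end{equation}
{\rm(ii)} In general, for $\sigma=O(h)$, $f\in\cQ$ and $u\in H^1$,
\begin{multline}\label{curved}
q_\lambda(Jf,u)=\int_\Gamma\big(f'\widehat u\,'-(\omega+\sigma)f\widehat u\big)\dd s
+\iint\omega tp\Big(\frac{f'u_s}{\jmath}+\sigma fu\Big)\\
+\cB(f^\circ,u)+O\big(h\|f\|_\infty\|u\|_\loc\big).
\end{multline}
\end{lemma}

\begin{proof}
In tubular coordinates,
\[
q_\lambda(fp,u)=\iint\Big(\frac{(fp)_su_s}{\jmath}+f(p_tu_t-\lambda pu)\jmath\Big)
-\int_\Gamma fpu\dd s .
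\]
Integrate by parts in $t$. The boundary terms cancel because $p_t+p=0$ at $t=0$.
Using $\widehat u\,'=\int(pu_s+p_su)\dd t$, we obtain the first two terms on the
right of \eqref{curved} plus
\[
\iint\Big(\frac{fp_su_s}{\jmath}-f'p_su
+f\big(\jmath(p-p_{tt})+\omega(p+p_t)\big)u\Big).
\]
This expression equals $\cB(f,u)$ if $\omega=0$, which proves (i). In general it
equals $\cB(f,u)+O(h\|f\|_\infty\|u\|_\loc)$.

At a critical vertex $\Psi_j$ solves \eqref{bvp} with $k=0$. So (i) gives
$q(\Psi_j-p,v)=-\cB(1,v)$ in the sector for all $v$ of bounded support. Since
$\Psi_j-p$ is localized, \eqref{metric} yields
$q_\lambda(\Xi_j,u)=-\cB(\zeta_j,u)+O(h\|u\|_\loc)$. Summing over $j$ proves (ii).
\end{proof}

\begin{lemma}\label{lem-trace}
For $u\in H^1$ and a.e.\ $s$ with $d(s)\ge1$,
\begin{equation}\label{trace1}
|u(s,0)|^2\le\frac89\int_0^{\eps d}|u_t|^2\jmath\dd t+C|\widehat u(s)|^2
+Ce^{-cd}\int_0^{\eps d}|u|^2\dd t .
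\end{equation}
Consequently, with
$\cK(u):=C\iint e^{-cd}|u|^2+\int_{\Gamma\cap\{d<1\}}|u|^2\dd s$,
\begin{equation}\label{trace2}
q_\lambda(u,\overline u)+\cK(u)+C\|\widehat u\|^2_{L^2(d>1)}
\ge\tfrac19\|\nabla u\|^2-\lambda\|u\|^2 .
\end{equation}
\end{lemma}

\begin{proof}
We have $u(s,0)p(s,0)=-\int u_tp\dd t+\widehat u(s)-\int u(p_t+p)\dd t$. Since
$p(s,0)\ge\sqrt2$, the Cauchy--Schwarz inequality and \eqref{profile} give
\eqref{trace1} with the first term $\frac23\int|u_t|^2\dd t$. Now use
$\jmath\ge\frac34$, and integrate in $s$ to obtain \eqref{trace2}.
\end{proof}

\subsection{Comparison of the quadratic forms}

After the dilation, the effective form is
\[
\fl(f,g):=\int_\Gamma(f'g'+Vfg)\dd s+h\sum_j\beta_jf(A_j)g(A_j),\qquad
V:=hH_*-\omega\ge0,
\]
defined on $\cQ$. Its eigenvalues are $h^2\mu_i$, with orthonormal eigenfunctions
$f_i$. Put $\|f\|_*^2:=\|f'\|^2+\int Vf^2+h^2\|f\|^2$. Then
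\begin{equation}\label{sob}
\|f\|_\infty^2\le C\|f\|\,\|f\|_*,\qquad
\tfrac12\|f\|_*^2-Ch^2\|f\|^2\le\fl(f)\le C\|f\|_*^2 ,
\end{equation}
so $\mu_n\ge-C$. In the original variables, take test functions supported in an
interval of length $\alpha^{-1/3}$ inside a side, adjacent to a maximum point of
$H$. As $H$ is Lipschitz on each side, they give $\mu_n\le C\alpha^{2/3}$.

For the rest of the section we fix $n$, put $\Lambda:=1+|\mu_n|$, and take
\begin{equation}\label{lambda}
\lambda=-1-hH_*-\tfrac12h^2H_*^2+h^2\mu,\qquad|\mu|\le2\Lambda .
\end{equation}
Note that $h\Lambda\to0$ and $\sigma=O(h)$. Let $\fl^\sharp$ be the form $\fl$ with
$V$ replaced by
\begin{equation}\label{Y}
Y:=-\omega-\sigma+\tfrac12\sigma\omega=V-h^2\mu+O(hV+h^3\Lambda).
\end{equation}
Errors will be measured by
\[
N(f)^2:=\int_\Gamma(e^{-c_1d}+h)f'^2\dd s+h^2\Lambda\|f\|_\infty^2+h^3\Lambda\|f\|^2,
\]
where $c_1>0$ is small compared with $c_0$. One has $N(\zeta_j)^2\le Ch^2\Lambda$.
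Since $f^\circ$ vanishes at the vertices, it is the integral of its derivative from
the nearest vertex, and so
\begin{equation}\label{hardy}
N(f^\circ)+\|f^\circ\|_\loc+\|(f^\circ)'\|_\loc+\|f^\circ p\|_\loc\le CN(f).
\end{equation}

\begin{lemma}\label{lem-comp}
For $f,g\in\cQ$ and for $w\in W$ or $w\in\cV$,
\[
\big|q_\lambda(Jf,Jg)-\fl^\sharp(f,g)\big|\le CN(f)N(g),\qquad
|q_\lambda(Jf,w)|\le CN(f)\|w\|_{H^1}.
\]
\end{lemma}

\begin{proof}
(a) Apply \eqref{curved} with $u=w$. The function $\widehat w$ is supported in
$\{d\le1\}$ if $w\in W$ and decays exponentially if $w\in\cV$. So the first integral
is at most $CN(f)\|w\|_{H^1}$ in absolute value. The second is bounded by
$C(h\|f'\|+h^2\|f\|)\|w\|_{H^1}$, and the remaining terms are covered by
\eqref{hardy}. This proves the second estimate.

(b) Put $\cD(f,g):=q_\lambda(Jf,Jg)-\fl^\sharp(f,g)$. Suppose that $g$ vanishes at
all vertices, so that $Jg=gp$, and apply \eqref{curved} with $u=gp$. We have
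$\widehat u=g$ for $d\ge1$, and $\int tp^2\dd t=\frac12+O(e^{-cd})$. The leading
terms therefore add up to $\int(f'g'+Yfg)$. The term containing $\omega tf'u_s$ is
bounded by $Ch\|f'\|(\|g'\|+\|g\|_\loc)$, and all others are $O(N(f)N(g))$ by
\eqref{hardy}. So the first estimate holds for such $g$. The form $\cD$ is
symmetric and the $J\zeta_j$ have disjoint supports. Writing
$f=f^\circ+\sum f(A_j)\zeta_j$, and likewise for $g$, we see that it remains to prove
\begin{equation}\label{goal}
\cD(\zeta_j,\zeta_j)=O(h^2\Lambda)\quad\text{at each critical vertex}.
\end{equation}

(c) We drop the index $j$ and put $R:=r_0/(2h)$. The function
$\psi=\sqrt2e^{-t}$ satisfies the exact identity
\begin{equation}\label{exact}
\int_0^\infty(\psi'^2-\lambda\psi^2)(1-\omega t)\dd t-\psi(0)^2=Y .
\end{equation}
Outside $\cS^R_\theta$ we have $J\zeta=\zeta(s)\psi(t)$ up to exponentially small
terms. So this region contributes $\int_{s>R}(\zeta'^2+Y\zeta^2)+O(h^2)$ to
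$q_\lambda(J\zeta)$. In $\cS^R_\theta$ we have $J\zeta=\Psi$, again up to
exponentially small terms. Write the contribution of $\cS^R_\theta$, minus
$\int_{s<R}Y$, as the difference of the energies of $\Psi$ and $p$, plus the
difference between the energy of $p$ and $\int_{s<R}Y$. By \eqref{exact} and the
localization of $\Psi-p$, both are integrals of exponentially decaying densities.
We may therefore expand them using \eqref{metric} and
$\omega=hH^\pm+O(h^2s)$, which gives
\[
q_\lambda(J\zeta)-\int_\Gamma(\zeta'^2+Y\zeta^2)\dd s=D_0+hD_1+\sigma D_2+O(h^2).
\]
Here, with limits taken as $R\to\infty$,
\begin{align*}
D_0&=\lim\Big(\int_{\cS^R_\theta}(|\nabla\Psi|^2+\Psi^2)\dd x
-\int_{\partial\cS_\theta\cap\{s<R\}}\Psi^2\dd s\Big),\\
D_1&=\lim\Big(\int_{\cS^R_\theta}\big((|\nabla\Psi|^2+\Psi^2)\dv X
-2\nabla\Psi\cdot DX\,\nabla\Psi\big)\dd x+R(H^++H^-)\Big),\\
D_2&=\lim\Big(2R-\int_{\cS^R_\theta}\Psi^2\dd x\Big).
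\end{align*}
Green's formula gives $D_0=0$, and Lemma~\ref{lem-int} gives $D_2=2a_-$. Since
$\Delta\Psi=\Psi$, the integrand in $D_1$ is the divergence of
\[
(|\nabla\Psi|^2+\Psi^2)X-2(X\cdot\nabla\Psi)\nabla\Psi .
\]
On the rays $X=(0,\frac12H^\pm s^2)$ and $\Psi_t=-\Psi$, so the outward flux density
there is $-\frac12H^\pm s^2\Psi_s^2$. The flux through each cut $s=R$ is
$-H^\pm R\int_0^\infty2t\psi^2\dd t+o(1)=-H^\pm R+o(1)$. Hence
$D_1=-\frac12(H^++H^-)I(\theta)$ by Lemma~\ref{lem-int}. As
$\sigma=-hH_*+O(h^2\Lambda)$, we obtain $hD_1+\sigma D_2=h\beta+O(h^2\Lambda)$ with
$\beta$ from \eqref{beta}. This is \eqref{goal}.
\end{proof}

Put $\widetilde N(f)^2:=N(f)^2+h\int Vf^2$. By \eqref{Y}, \eqref{sob} and
$h\Lambda\to0$,
\begin{equation}\label{comp}
\big|q_\lambda(Jf,Jg)-\fl(f,g)+h^2\mu\langle f,g\rangle\big|
\le C\widetilde N(f)\widetilde N(g),\qquad\widetilde N(g)\le C\|g\|_* .
\end{equation}
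For a parameter $\Theta\ge1$ let $\cL:=\vspan\{f_i:\mu_i\le\Theta\Lambda\}$. Its
dimension need not stay bounded, but the errors are uniformly small on it.

\begin{lemma}\label{lem-bern}
For $f\in\cL$ one has $\widetilde N(f)^2\le C_\Theta h^3\Lambda^{3/2}\|f\|^2$.
\end{lemma}

\begin{proof}
Let $\|f\|=1$, put $\nu:=h\sqrt\Lambda$ and $F:=-f''+Vf$, and allow the constants to
depend on $\Theta$. The spectral theorem and \eqref{sob} give $\|f\|_*\le C\nu$,
$\|F\|\le C\nu^2$ and $\|f\|_\infty^2\le C\nu$. It thus suffices to show
$\|f'\|_\infty^2\le C\nu^3$.

Let $f'(s_0)\ne0$. After changing the sign of $f$ and the orientation if necessary,
we have $f(s_0)\ge0$ and $f'(s_0)>0$. Move forward along $\Gamma$ until $f'$ first
vanishes or jumps to a non-positive value. Along the way $f$ is positive and
increasing, so we can neither meet a Dirichlet vertex nor complete a loop. At a free
end $f'=0$. On this path
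\[
(f'^2)'=2f'(Vf-F)\ge-2|f'F|,
\]
and the jump of $f'$ at a critical vertex is $h\beta_jf(A_j)$. Hence
\[
f'(s_0)^2\le2\|f'\|\,\|F\|+Ch\|f\|_\infty\|f'\|_\infty .
\]
Taking the supremum over $s_0$ and using $h\le\nu$ gives the claim.
\end{proof}

\subsection{A coercivity estimate}

We start in a sector. Let $g$ be a function on $\partial\cS_\theta$ with $g(0)=0$
and $g'\in L^2$, and let $w\in W$. Define
\begin{equation}\label{qtilde}
\widetilde q(g,w):=\|g'\|^2+q(w)+\int_{s<1}g'(\widehat v-g)'\dd s+\cB(g,v),
\qquad v:=gp+2w .
\end{equation}

\begin{lemma}\label{lem-sector}
If $U:=gp+w$ is orthogonal to the discrete eigenfunctions of $T_\theta$, then
$\widetilde q(g,w)\ge0$, and equality implies $U\in\RR\Psi$.
\end{lemma}

\begin{proof}
Let $\varphi_i$ be orthonormal discrete eigenfunctions, with eigenvalues
$\mathcal E_i$. Consider
\[
\widetilde q(g,w)-\sum_i(\mathcal E_i+1)\langle gp+w,\varphi_i\rangle^2 .
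\]
This quadratic form is continuous in the norm $\|g'\|+\|w\|_{H^1}$, and the pairs
with compactly supported $g$ are dense. For such pairs $\widetilde q(g,w)=q(gp+w)$
by \eqref{flat}, so the form is non-negative by the spectral theorem. Hence it is
non-negative for all pairs, which proves the inequality.

In the case of equality, the Cauchy--Schwarz inequality for this form gives
$q(U,u)=0$ for every $u\in H^1$ of bounded support, because each such $u$ can be
represented by a pair. So $U$ is a tempered solution of \eqref{bvp} with $k=0$, and
$\widehat U=g=O(\sqrt s)$ for $s\ge1$. Proposition~\ref{prop-waves} gives
$U\in\RR\Psi$.
\end{proof}

We return to $\alpha\Omega$ and define a linear decomposition
\[
H^1\ni u=Jg+w,\qquad g\in\cQ,\quad w\in W .
\]
For each critical vertex fix $\varpi_j\in C_c^\infty(\cS_{\theta_j})$ with
$\int\Psi_j\varpi_j\dd x=1$, and put $g(A_j):=\int u\varpi_j\dd x$, computed in the
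chart. At the other vertices put $g(A_j):=0$. For $d\ge1$ set
$g:=\widehat u-\sum_jg(A_j)\widehat\Xi_j$, and let $g$ be affine on the remaining
unit intervals. Then $w:=u-Jg$ lies in $W$. The subspace
\[
Z:=\{u\in H^1:\ u\perp\cV,\ g\perp\cL\}
\]
has codimension at most $K+\dim\cL$.

\begin{lemma}\label{lem-coer}
There are $\Theta\ge1$ and $c>0$ such that for all small $h$ and all $\lambda$ as in
\eqref{lambda},
\[
q_\lambda(u)\ge c\big(\|g\|_*^2+\|w\|_{H^1}^2\big),\qquad u\in Z .
\]
\end{lemma}

\begin{proof}
(a) Otherwise there is a sequence with $h\to0$, $\Theta\to\infty$ and $u\in Z$ such
that $\|g\|_*^2+\|w\|^2_{H^1}=1$ and $\limsup q_\lambda(u)\le0$. Since $g\perp\cL$,
we have $\Theta h^2\Lambda\|g\|^2\le\fl(g)\le C$. With \eqref{sob} and \eqref{Y} this
gives
\[
h^2\Lambda\|g\|^2\to0,\qquad h\|g\|_\infty^2\to0,\qquad N(g-g^\circ)\to0,
\]
and $\fl^\sharp(g)=\|g\|_*^2+o(1)$. Also $N(g)\le C$. By Lemma~\ref{lem-comp}, the
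quantity $q_\lambda(Jg,Jg+2w)-\fl^\sharp(g)$ changes by $o(1)$ when $g$ is replaced
by $g^\circ$. Put $v:=g^\circ p+2w$ and apply \eqref{curved} to
$q_\lambda(g^\circ p,v)$. The terms containing $\omega$ or $\sigma$ either reproduce
$\int Y(g^\circ)^2$ or tend to zero. We obtain
\begin{equation}\label{split}
\begin{gathered}
q_\lambda(u)=\|g\|_*^2+q_\lambda(w)+b+o(1),\\
b:=\int_{d<1}g'(\widehat v-g)'\dd s+\cB(g^\circ,v).
\end{gathered}
\end{equation}

(b) Pass to a subsequence along which, in each chart, $g^\circ$ and $w$ converge
weakly in $H^1$ on bounded sets to some $g_j$ and $w_j$. Then $g_j(0)=0$,
$g_j'\in L^2$ and $w_j\in W$. The function $g'$ is constant on each unit interval
adjacent to a vertex. Each product in $\cB(g^\circ,v)$ contains at most one
derivative of $g^\circ$ or $w$, and carries an exponentially decaying weight. By
local compactness, $b$ therefore converges to the sum over $j$ of the last two terms
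of \eqref{qtilde} for $(g_j,w_j)$. Similarly, $\cK(w)\to\sum_j\cK(w_j)$.

Fix $R>1$. By \eqref{trace1}, the normal segments of $\cT$ with $d>R$ make a
non-negative contribution to $q_\lambda(w)+\cK(w)$. So do the points outside $\cT$
at distance more than $R$ from the vertices. Drop these contributions, use weak lower
semicontinuity on the rest, and let $R\to\infty$. This gives
\[
\liminf\big(\|g\|_*^2+q_\lambda(w)+\cK(w)\big)
\ge\sum_j\big(\|g_j'\|^2+q(w_j)+\cK(w_j)\big).
\]
Hence \eqref{split} implies $\sum_j\widetilde q(g_j,w_j)\le0$.

(c) The function $U_j:=g_jp+w_j$ is the local weak limit of $u-g(A_j)\Psi_j$. By
Green's formula, $\Psi_j$ is orthogonal to the discrete eigenfunctions of
$T_{\theta_j}$. So is $U_j$, because $u\perp\cV$ and the error caused by
\eqref{metric} is $O(h|g(A_j)|)+o(1)=o(1)$. Lemma~\ref{lem-sector} now gives
$U_j\in\RR\Psi_j$ for every $j$. At a critical vertex $\int U_j\varpi_j\dd x=0$ by
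the choice of $g(A_j)$. Hence $U_j=0$ for all $j$. Then $g_j=\widehat U_j=0$ for
$s\ge1$. As $g_j$ is affine for $s\le1$, we get $g_j=0$ and $w_j=0$.

Consequently $b\to0$ and $\cK(w)\to0$. Now \eqref{split} and \eqref{trace2} give
$\liminf q_\lambda(u)\ge\frac19$, which is a contradiction.
\end{proof}

\subsection{Finalizing the proof}

\begin{proof}[Proof of Theorem~\ref{thm-sec3}]
Fix $\Theta$ as in Lemma~\ref{lem-coer}, and let $C_1$ be a large constant. Both
values $\mu=\mu_n\pm C_1h\Lambda^{3/2}$ satisfy \eqref{lambda} for small $h$.

Take the plus sign, $f\in\vspan\{f_1,\dots,f_n\}$ and $\varphi\in\cV$. By
\eqref{Vneg}, \eqref{comp} and Lemmas~\ref{lem-comp} and~\ref{lem-bern},
\[
q_\lambda(Jf+\varphi)\le(C-C_1)h^3\Lambda^{3/2}\|f\|^2-c\|\varphi\|^2 ,
\]
with $C$ independent of $C_1$. So for $C_1>C$ the form $q_\lambda$ is negative
definite on a space of dimension $K+n$, and $h^2E_{K+n}(R^\Omega_\alpha)<\lambda$.

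Take the minus sign, $f\in\vspan\{f_n,\dots,f_{\dim\cL}\}$ and $u=Jg+w\in Z$. Then
$\fl(f,g)=\langle f,g\rangle=0$. So \eqref{comp} and Lemma~\ref{lem-comp} give
\[
|q_\lambda(Jf,u)|\le C\widetilde N(f)\big(\|g\|_*+\|w\|_{H^1}\big).
\]
Together with Lemmas~\ref{lem-bern} and~\ref{lem-coer} this yields
\[
q_\lambda(Jf+u)\ge(C_1-C)h^3\Lambda^{3/2}\|f\|^2+c\big(\|g\|_*^2+\|w\|_{H^1}^2\big).
\]
For $C_1>C$ the right-hand side is positive unless $f=0$ and $u=0$. Hence the map
$(f,u)\mapsto Jf+u$ is injective, and $q_\lambda$ is non-negative on its range, which
has codimension at most $K+n-1$. The min-max principle gives
$h^2E_{K+n}(R^\Omega_\alpha)\ge\lambda$. Multiplying both bounds by $\alpha^2$ we
obtain \eqref{main}.
\end{proof}

\section{The secular equation for straight sides}\label{sec4}

We keep both settings and the dilation of Section~\ref{sec3}, and assume that all
sides are straight. Functions are now complex-valued, and $q_\lambda$ remains
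bilinear. In the truncated sector we take $M=1$, use the two ends at the vertex as
indices, and put $\Pi(k):=e^{2\rmi kr}$.

\begin{theorem}\label{thm-sec4}
The assertion of Theorem~\ref{thm-poly} holds in both settings.
\end{theorem}

This includes Theorem~\ref{thm-trunc}. Indeed, for the truncated sector the
eigenvalues of $\UU(k)$ are $-e^{2\rmi(kr-\delta_\pm(k))}$. For large $r$ the
functions $kr-\delta_\pm(k)$ increase on $[0,k_*]$. They start from $0$, except that
$kr-\delta_+$ starts from $\frac\pi2$ for critical $\theta$. So the two lists
coincide. The last formula in Theorem~\ref{thm-trunc} follows from
$\delta_\pm(k)=a_\pm k+O(k^3)$ for non-critical $\theta$, and from $k_1=0$ for
critical $\theta$.

\subsection{The bottom of the side-induced spectrum}\label{ssec-bottom}

Call $k>0$ a \emph{root} if $1$ is an eigenvalue of $\UU(k)$. The family $\UU(k)$ is
unitary and analytic. On any compact subinterval of $[0,1)$ one has
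$c\alpha\le-\rmi\UU^*\UU'\le C\alpha$ for large $\alpha$, because $S(k)$ does not
depend on $\alpha$. So its $2M$ analytic eigenvalue branches rotate with speeds
between $c\alpha$ and $C\alpha$. The matrix $\UU(0)$ does not depend on $\alpha$
either. Hence for a small $c_2>0$ there are no roots in $(0,2c_2/\alpha]$.

The operator $L:=L_\alpha\ge0$ is now independent of $\alpha$. Its kernel is
one-dimensional if all vertices are critical and trivial otherwise. Decrease $c_2$
so that $4c_2^2$ is below the first positive eigenvalue of $L$. By
Theorem~\ref{thm-sec3}, for large $\alpha$ the dilated operator has exactly
$K+\dim\ker L$ eigenvalues below $-1+3c_2^2\alpha^{-2}$, and all of them lie below
$-1+\frac12c_2^2\alpha^{-2}$.

If all vertices are critical, then $J1$ is an exact solution near each vertex, and
\eqref{flat} gives $q_{-1}(J1,v)=O(e^{-c\alpha}\|v\|_{H^1})$. So some eigenvalue is
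exponentially close to $-1$. It is the $(K+1)$th, since the first $K$ are at most
$-1-c$ by \eqref{Vneg}. This accounts for the entry $0$ of the list.

It remains to match eigenvalues and roots in the range
\begin{equation}\label{range}
\lambda=-1+k^2,\qquad c_2/\alpha\le k\le k^*,
\end{equation}
where we fix $k^*\in(k_*,1)$. All estimates below are uniform in this range.

\subsection{Quasimodes}

For an end $l$ let $s_l$ be the arclength measured from it. Let $\chi_l$ be a smooth
function on its side that passes from $0$ to $1$ on a unit interval around the
midpoint. Let $\bb\in\mathbb C^{2M}$. By Proposition~\ref{prop-waves}, at each vertex
$A_j$ there is a solution of \eqref{bvp} which equals
\[
\big(\bb_le^{-\rmi ks_l}+(S\bb)_le^{\rmi ks_l}\big)p
\]
along both adjacent ends $l$, up to a uniformly localized remainder $\xi_j$ that is
linear in $\bb$. Put $\by:=(1-\UU(k))\bb$. On a side with the ends $l$ and $l'$
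define
\[
F:=(\bb_l-\chi_l\by_l)e^{-\rmi ks_l}+(\bb_{l'}-\chi_{l'}\by_{l'})e^{-\rmi ks_{l'}} .
\]
On a side with a free end, replace the second summand by $(S\bb)_le^{\rmi ks_l}$.
By the definition of $\Pi$, the function $F$ coincides near each vertex with the
above far field, and $F'=0$ at free ends. Set
\[
Q\bb:=Fp+\sum_j\zeta_j\xi_j,\qquad
\bz_l(v):=\int\big[(\partial_s^2+k^2)(\chi_le^{-\rmi ks_l})\big]\widehat v\dd s .
\]
Then $|\bz(v)|\le C\|v\|$. Since $k\ge c_2/\alpha$, integration of $|F|^2$ over
$r_0\alpha/2<s_l<r_0\alpha$ gives the lower bound in
\begin{equation}\label{Qnorm}
c\sqrt\alpha\,|\bb|\le\|Q\bb\|\le C\sqrt\alpha\,|\bb| .
\end{equation}
Moreover,
\begin{equation}\label{quasi}
q_\lambda(Q\bb,v)=\sum_l\big((1-\UU(k))\bb\big)_l\,\bz_l(v)
+O\big(e^{-c\alpha}|\bb|\,\|v\|_{H^1}\big).
\end{equation}
To see this, split $v$ by a partition of unity. The parts supported within distance
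$r_0\alpha$ of a vertex contribute nothing, since $Q\bb$ is an exact solution there.
For the part vanishing within distance $r_0\alpha/2$ of the vertices, the terms with
$\xi_j$ and $\cB$ are exponentially small. What remains of \eqref{flat} is
$\int(-F''-k^2F)\widehat v\dd s=\sum_l\by_l\bz_l(v)$.

\subsection{Completeness of the quasimodes}

\begin{lemma}\label{lem-nondeg}
For large $\alpha$, every $v$ in the spectral subspace of the dilated operator for
$[\lambda-\alpha^{-3},\lambda+\alpha^{-3}]$ satisfies
$|\bz(v)|\ge\alpha^{-3}\|v\|$.
\end{lemma}

\begin{proof}
Otherwise there is a sequence with $\alpha\to\infty$, $\|v\|=1$ and
$|\bz(v)|\le\alpha^{-3}$, along which $k$ converges. Note that $\|v\|_{H^1}\le C$.
Apply \eqref{flat} with test functions $f$ supported in $\{d>1\}$, and integrate by
parts in $\cB$. By \eqref{profile} this gives
\[
-\widehat v\,''-k^2\widehat v=g_1+g_2,\qquad
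\|g_1\|\le\alpha^{-3},\quad\|e^{cd}g_2\|\le C,
\]
together with the Neumann condition at free ends.

On a given side let $F_0=c_+e^{\rmi ks_l}+c_-e^{-\rmi ks_l}$ have the same Cauchy
data as $\widehat v$ at the midpoint. Variation of constants, with
$|\sin(ks)/k|\le|s|$, gives
\[
|\widehat v-F_0|\le C\alpha^{-3/2}+Ce^{-cd},
\]
and $\widehat v-F_0=O(\alpha^{-3})$ on the support of $\chi_l'$. Therefore
$\bz_l(v)=-2\rmi kc_++O(\alpha^{-3})$, and $c_+=O(\alpha^{-2})$. If the other end of
the side is at a vertex, the same argument gives $c_-=O(\alpha^{-2})$. If it is free,
then $F_0'=O(\alpha^{-5/2})$ there, so $c_-=O(\alpha^{-3/2})$. In both cases
\begin{equation}\label{tail}
\|\widehat v\|_{L^2(d>R)}\le C\alpha^{-1}+Ce^{-cR}\quad\text{for all }R\ge1 .
\end{equation}

Any local weak limit of $v$ at a vertex is an $H^1$-solution of \eqref{bvp}, so it
vanishes by Proposition~\ref{prop-waves}. By local compactness and \eqref{tail}, it
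follows that $\cK(v)\to0$ and $\|\widehat v\|_{L^2(d>1)}\to0$. Now \eqref{trace2}
gives $\liminf q_\lambda(v,\overline v)\ge1-(k^*)^2>0$. This contradicts
$|q_\lambda(v,\overline v)|\le\alpha^{-3}$.
\end{proof}

Call the numbers $-1+k^2$, where $k$ is a root, \emph{quasi-eigenvalues}, and count
them with the multiplicity of the root.

\begin{lemma}\label{lem-count}
There is $c_3>0$ with the following property for large $\alpha$. Let $\lambda$ be as
in \eqref{range} and $e^{-c_3\alpha}\le\varrho\le e^{-c_3\alpha/2}$. The number of
eigenvalues within distance $\varrho$ of $\lambda$ is at most $2M$, and it does not
exceed the number of quasi-eigenvalues within distance $\alpha^3\varrho$. The same
holds with the roles of eigenvalues and quasi-eigenvalues exchanged.
\end{lemma}

\begin{proof}
Take for $c_3$ the constant $c$ in \eqref{quasi}. Let $v$ belong to the spectral
subspace for $[\lambda-\varrho,\lambda+\varrho]$, and let $D$ be the dimension of
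this subspace. By Lemma~\ref{lem-nondeg} the map $\bz$ is injective on it, so
$D\le2M$. Since $|q_\lambda(Q\bb,v)|\le\varrho\|Q\bb\|\,\|v\|$ for every $\bb$,
\eqref{Qnorm} and \eqref{quasi} give
\[
\big|(1-\UU(k)^{\mathsf T})\bz(v)\big|\le C\sqrt\alpha\,\varrho\|v\|
\le C\alpha^{7/2}\varrho\,|\bz(v)| .
\]
Hence at least $D$ eigenvalues of the unitary matrix $\UU(k)$ lie within
$C\alpha^{7/2}\varrho$ of $1$. Each of these branches reaches $1$ when $k$ changes by
at most $C\alpha^{5/2}\varrho$. This gives $D$ quasi-eigenvalues within
$\alpha^3\varrho$ of $\lambda$.

Conversely, let there be $D$ quasi-eigenvalues within $\varrho$ of $\lambda$. The
corresponding roots lie within $C\alpha\varrho$ of $k$. They belong to different
branches, so $D\le2M$, and $|(1-\UU(k))\bb|\le C\alpha^2\varrho|\bb|$ on a
$D$-dimensional space of vectors $\bb$. For these $\bb$, \eqref{Qnorm} and
\eqref{quasi} give
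\[
|q_\lambda(Q\bb,v)|\le C\alpha^2\varrho\,\|Q\bb\|\,\|v\|_{H^1}
\quad\text{for all }v\in H^1 .
\]
The $H^1$-norm is equivalent to the form norm uniformly in $\alpha$. So the spectral
theorem provides $D$ eigenvalues within $C\alpha^2\varrho$ of $\lambda$.
\end{proof}

\subsection{Finalizing the proof}

\begin{proof}[Proof of Theorem~\ref{thm-sec4}]
Call eigenvalues and quasi-eigenvalues \emph{points}, and let $\lambda$ be a point in
the range \eqref{range}. At most $4M$ points lie within $e^{-c_3\alpha/2}$ of it.
Hence one of the radii $\varrho=\alpha^{3i}e^{-c_3\alpha}$, $0\le i\le4M$, is such
that no point is at a distance in $(\varrho,\alpha^3\varrho]$ from $\lambda$. Call
the set of points within $\varrho$ of $\lambda$ a \emph{cluster}. By
Lemma~\ref{lem-count} it contains equally many eigenvalues and quasi-eigenvalues.

Since $\alpha^3\ge3$, any two clusters are nested or disjoint. The maximal clusters
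therefore cover all points in the range \eqref{range}, lie in disjoint intervals, and
have exponentially small diameter. By Subsection~\ref{ssec-bottom}, exactly
$K+\dim\ker L$ eigenvalues and no quasi-eigenvalues precede the first cluster. So the
$(K+n)$th eigenvalue and $-1+k_n^2$ belong to the same cluster whenever
$0<k_n\le k_*$. The case $k_n=0$ was treated in Subsection~\ref{ssec-bottom}.
Undoing the dilation and decreasing $c$ completes the proof.
\end{proof}

\end{document}
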